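\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\hyp}{\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)}

\title[$\bz_p\times\bz_p$ actions without spectral sequences]
{Four-manifolds with $\bz_p\times\bz_p$ actions, without spectral sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 57S17, 57S25}

\begin{document}

\begin{abstract}
McCooey proved that a closed, simply connected four-manifold with an
effective, locally linear, homologically trivial action of
$\bz_p\times\bz_p$ is a connected sum of copies of $\pm\bc P^2$ and
$S^2\times S^2$, unless $p=3$, the action is pseudofree, and the manifold
is the Chern manifold. We give a short proof which uses no equivariant
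cohomology and no spectral sequences.

One Euler characteristic inequality in the orbit space determines the
singular set, and the summands are then split off one at a time. The same
induction gives McCooey's equivariant decomposition and his theorem on
intersection forms.
\end{abstract}
\maketitle

\section{Introduction}

The closed, simply connected four-manifolds with an effective smooth action
of the $2$-torus were found by Orlik and Raymond~\cite{OR}: they are the
connected sums of copies of $\pm\bc P^2$ and $S^2\times S^2$. The work of
Fintushel~\cite{Fintushel} and Yoshida~\cite{Yoshida} gives the same list for
the circle, and Huck~\cite{Huck} obtained a cohomological version.
McCooey~\cite{McCooey} showed that a finite subgroup of the torus is already
enough. Let $p$ be prime, and let $G=\bz_p\times\bz_p$ act effectively,
locally linearly and homologically trivially on a closed four-manifold $M$
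with $H_1(M)=0$. He proved that the intersection form is a sum of copies of
$(\pm1)$ and $\hyp$. If $M$ is simply connected, he proved that it is
homeomorphic to a manifold on the list, except that for pseudofree actions
with $p=3$ it may be $\pm\widehat{\bc P^2}$. Here $\widehat{\bc P^2}$ is the
Chern manifold, the homotopy $\bc P^2$ with nonzero Kirby--Siebenmann
invariant. Apart from two kinds of fixed-point-free action, the connected sum
can also be made equivariant.

McCooey's proof starts, following Edmonds~\cite{Actions}, by counting fixed
points with the Borel spectral sequence and the localization theorem. Two
computations in a second Borel spectral sequence, using the ring
$H^*(G;\bz)$, show that the singular set carries $H_2(M)$ and is connected.
(The later treatment by Ye~\cite[Lemma 3.14]{Ye} proves connectedness in the
same way.) The intersection form is then split by a matrix lemma of Huck and
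Yoshida. The equivariant statement uses, in addition, the monodromy of a
torus bundle and the Orlik--Raymond classification.

We prove all three results (Theorems~\ref{decomposition}, \ref{form}
and~\ref{main}) without these ingredients. The main step is to apply
Poincar\'e duality to the exterior $W$ of the singular set in $M/G$. If there
are $f>0$ fixed points, the singular spheres form $\ell\ge1$ loops, and
duality gives
\[
2\ell+\frac{\chi(M)-f}{p}\le 2 .
\]
Since $f\le\chi(M)$, there is just one loop, and it has $b_2(M)+2$ spheres.
There are thus too many spheres to be independent in homology. A relation
among them produces one of square $0$ or $\pm1$, which lets us split off a
standard summand and use induction. Actions without fixed points are handled
by duality in the quotient by a subgroup of order $p$.

Several ideas are borrowed. Lemmas~\ref{cyclic} and~\ref{independent} are
special cases of results of Edmonds~\cite[2.4, 2.6]{Aspects}, for which we
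include direct proofs. The observation about meridians behind
Lemma~\ref{meridians} is in~\cite{McCooey}, where it is an input to the
spectral sequence. So is the arrangement of the spheres into loops. Actions
on $S^4$ are studied as branched covers of their quotients
in~\cite{Concordance}. Our inequality comes from a version with boundary of
the estimate $\chi\ge2-2b_1$ for closed four-manifolds
(compare~\cite{HW}). Splitting along a sphere of small square is the method
of~\cite{OR} for torus actions, and Wilczy\'nski~\cite{Wil} used a fixed
sphere to split off $\bc P^2$ in the locally linear setting.

\section{The singular set}\label{singular}

Throughout, $M$ is a closed, connected topological four-manifold with
$H_1(M)=0$, and $G=\bz_p\times\bz_p$ acts on it effectively, locally
linearly, and trivially on integral homology. Put $b=b_2(M)$ and
$\chi=\chi(M)=b+2$. Coefficients are integral unless shown, and $\beta_i$
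denotes the $i$th Betti number mod $p$. The \emph{singular set} $\Sigma$ is
the union of the fixed sets $M^K$ of the $p+1$ subgroups $K$ of order $p$.
The action is \emph{pseudofree} if $\Sigma$ is finite. We write
$\pi\colon M\to M^*=M/G$ for the orbit map, and $\Sigma^*=\pi(\Sigma)$.

We use three textbook facts about finite group actions~\cite[Chapter
III]{Bredon}. The first is the transfer isomorphism
$H_*(X/K;\bq)\cong H_*(X;\bq)^K$. The other two concern a group $K$ of order
$p$: Smith's inequality $\sum\beta_i(M^K)\le\sum\beta_i(M)$, and the equality
of $\chi(M^K)$ with the Lefschetz number of a generator.

As in~\cite{McCooey}, we also need normal bundles. By Freedman and
Quinn~\cite[9.3]{FQ}, a locally flat surface in a four-manifold has a normal
vector bundle, which may be chosen to extend one given near a closed subset.
Suppose finitely many closed, locally flat surfaces meet only as the
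coordinate axes of $\bc^2$ do. Extending the coordinate normal bundles from
the crossing points, we see that their union has a neighborhood which is a
plumbing of disk bundles. Each surface meets the disk bundles of the others
in fibers.

In this section and the next we assume $b\ge1$.

\begin{lem}\label{cyclic}
If $K\subset G$ has order $p$, then $M^K$ is a disjoint union of points and
$2$-spheres, and $\chi(M^K)=\chi$.
\end{lem}

\begin{proof}
Since $K$ preserves orientation, the components of $M^K$ are points and
closed surfaces. For odd $p$ the surfaces are orientable, because a generator
of $K$ orients their normal planes. The Lefschetz number of a generator is
$\chi$, so
\[
\sum\beta_i(M^K)\le\sum\beta_i(M)=\chi=\sum(-1)^i\beta_i(M^K).
\]
Hence $\beta_1(M^K)=0$.
\end{proof}

We call these spheres \emph{singular spheres}.

\begin{lem}\label{meridians}
Let $K$ be a subgroup of $G$, and let $A$ be a $K$-invariant finite union of
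points and singular spheres. Suppose that each of these spheres is fixed
pointwise by a nontrivial element of $K$, and that any two meet in a finite
set. Put $U=(M-A)/K$.
\begin{enumerate}
\item If $K$ acts freely on $M-A$, then the homomorphism
$H_1(U;\bz_p)\to K$ defined by the covering is an isomorphism.
\item If $K$ fixes a point of $M-A$, then $H_1(U)$ is finite of order prime
to $p$.
\end{enumerate}
\end{lem}

\begin{proof}
By duality there is an exact sequence
\begin{equation}\label{duality}
H_2(M)\longrightarrow H^2(A)\longrightarrow H_1(M-A)\longrightarrow H_1(M)=0 .
\end{equation}
The first map records intersection numbers with the spheres of $A$, and the
second sends the basis of $H^2(A)$ to their meridians. So meridians generate
$H_1(M-A)$. In a linear chart, a meridian is rotated by a subgroup of $K$ of
order $p$, and its image in $U$ is therefore the $p$th power of a loop. Thus
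the image of $H_1(M-A)\to H_1(U)$ lies in $pH_1(U)$.

In case (1) the cokernel of this map is $K$, which has exponent $p$, and the
claim follows. In case (2) the map is onto, since every loop based at the
image of the fixed point lifts to a loop. So $H_1(U)$ is finitely generated
and equals $pH_1(U)$.
\end{proof}

\begin{lem}\label{independent}
Let $K$ have order $p$, and let $A$ be a union of spheres of $M^K$ with
$A\ne M^K$. Then these spheres are independent in $H_2(M;\bq)$.
\end{lem}

\begin{proof}
The group $K$ fixes the class of each meridian. By transfer and
Lemma~\ref{meridians}(2), $H_1(M-A;\bq)=H_1(U;\bq)=0$. So the first map
in~\eqref{duality} is rationally onto.
\end{proof}

Let $S\subset M^K$ be a singular sphere, and let $h\in G$. Since
$\chi(M^K)\ge3$, we have $S\ne M^K$, and so $[S]\ne0$. Homological triviality
now leaves two possibilities.
\begin{enumerate}
\item[(a)] $hS=S$, and $h$ preserves the orientation of $S$.
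\item[(b)] $hS$ is another component of $M^K$, homologous to $S$. Then
$M^K=S\sqcup hS$ by Lemma~\ref{independent}, so $p=2$, $b=2$ and
$M^G=\emptyset$.
\end{enumerate}

For the rest of this section suppose that $M^G\ne\emptyset$, so that (a)
always holds. Consider the representation of $G$ at a fixed point. On an
irreducible summand $G$ has cyclic image, so some subgroup of order $p$ fixes
a nonzero vector, and hence a plane. By (a), $G$ acts by rotations on this
plane, and therefore also on its orthogonal complement. As the representation
is faithful, it is the coordinatewise action of $\mu_p\times\mu_p$ on
$\bc^2$, where $\mu_p$ is the group of $p$th roots of unity.

Thus each point of $M^G$ lies on exactly two singular spheres. Each singular
sphere contains exactly two points of $M^G$, by (a) and the Lefschetz formula,
and distinct spheres can meet only in $M^G$. It follows that each component of
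$\Sigma$ is either an isolated point with stabilizer of order $p$, or a
\emph{loop}: a cycle of two or more spheres, joined at fixed points.

The orbit map in the local model is $(z,w)\mapsto(z^p,w^p)$, and at the other
points of a singular sphere it is $(z,w)\mapsto(z,w^p)$. So each loop maps to
a loop of locally flat spheres in $M^*$, crossing like coordinate axes. The
space $M^*$ is an oriented manifold except at the isolated points of
$\Sigma^*$, near which it is a cone on a lens space with fundamental group
$\bz_p$.

\begin{prop}\label{loop}
If $b\ge1$ and $M^G\ne\emptyset$, then $\Sigma$ is a single loop of $b+2$
spheres.
\end{prop}

\begin{proof}
Let $\ell\ge1$ be the number of loops, and let $f=|M^G|$, which is also the
number of singular spheres. Let $K$ have order $p$. Each sphere of $M^K$
contains two points of $M^G$, and $\chi(M^K)=\chi$. So exactly $\chi-f$
isolated points of $\Sigma$ have stabilizer $K$. In particular $f\le\chi$.
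These points lie in orbits of size $p$, and a loop of $n$ spheres has Euler
characteristic $n$. Hence
\[
\chi(\Sigma^*)=f+(p+1)\frac{\chi-f}{p}=\chi+\frac{\chi-f}{p}.
\]

Remove from $M^*$ an open plumbing around each loop of $\Sigma^*$ and an open
cone around each isolated point. What remains is a compact, connected,
oriented four-manifold $W\simeq(M-\Sigma)/G$. Transfer gives
$\chi(M^*)=\chi$, and Lemma~\ref{meridians}(1) gives $H_1(W;\bz_p)\cong G$.
So
\[
\chi(W)=-\frac{\chi-f}{p},\qquad \beta_1(W)=2 .
\]
With $\bz_p$ coefficients, consider the exact sequence
\begin{multline*}
H_2(W,\partial W)\to H_1(\partial W)\to H_1(W)\\
\to H_1(W,\partial W)\to H_0(\partial W)\to H_0(W)\to0 .
\end{multline*}
By duality the two relative groups have dimensions $\beta_2(W)$ and
$\beta_3(W)$. Therefore
\begin{align*}
\beta_1(\partial W)-\beta_0(\partial W)
&\le\beta_2(W)+\beta_1(W)-\beta_3(W)-1\\
&=\chi(W)+2\beta_1(W)-2=2-\frac{\chi-f}{p}.
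\end{align*}

A lens space contributes $0$ to the left side. The boundary $Y$ of the
plumbing around a loop $L$ is connected, and it contributes at least $2$.
Indeed, the covering and the retraction onto $L$ define a map
\[
H_1(Y;\bz_p)\longrightarrow G\oplus H_1(L;\bz_p)\cong\bz_p^3 .
\]
This map is onto: the two meridians at a crossing map to generators of
$G\oplus0$, and a curve running once around $L$ can be pushed into $Y$.

We conclude that $2\ell+(\chi-f)/p\le2$. Thus $\ell=1$ and $f=\chi$, and
$\Sigma$ has no isolated points.
\end{proof}

Although we shall not need it, the fact that $\Sigma$ carries $H_2(M)$
follows at once. Number the spheres $S_1,\dots,S_{b+2}$ around the loop. The
matrix $(S_i\cdot S_{j+1})_{1\le i,j\le b}$ is triangular with diagonal
entries $\pm1$, so $S_1,\dots,S_b$ is an integral basis.

\section{Actions without fixed points}

\begin{prop}\label{exceptions}
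If $b\ge1$ and $M^G=\emptyset$, then either
\begin{enumerate}
\item $p=3$, $b=1$, and the action is pseudofree, or
\item $p=2$, and the intersection form of $M$ is $\hyp$.
\end{enumerate}
\end{prop}

\begin{proof}
Recall that $\hyp$ is the only even unimodular form of rank two.

Suppose first that there is a singular sphere $S\subset M^K$, and take
$h\notin K$. In case (a), $h$ would fix a point of $S$, which would lie in
$M^G$. So (b) holds: $p=b=2$, $M^K=S\sqcup hS$, and $S\cdot S=S\cdot hS=0$.
The quotient map $q\colon M\to M/K$ is a map of degree two between closed
oriented manifolds, and it embeds $S$. By Lemma~\ref{meridians}(2),
$H_1(M/K-q(S))$ has odd order. The sequence~\eqref{duality} for
$q(S)\subset M/K$ then provides a class $y\in H^2(M/K)$ which is odd on
$q(S)$. The Poincar\'e dual $x$ of $q^*y$ has $x\cdot S$ odd and
$x\cdot x=2y^2$ even. Thus $x$ and $S$ form a basis mod $2$, both have even
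square, and the form is even.

Now suppose the action is pseudofree. Choose $K=\langle g\rangle$ of order
$p$ and $h\notin K$. Then $h$ permutes the $\chi$ points of $M^K$ freely, so
$p$ divides $\chi$. Let $X$ be the complement of a $G$-invariant family of
small open linear balls about these points, and let $q\colon X\to V=X/K$ be
the covering. Since $H_1(X)=0$, we have $H_1(V)\cong\bz_p$, so the torsion
subgroup of $H^2(V)$ has order $p$. By transfer, $h$ acts trivially on
$H^2(V;\bq)$. Hence $(h-1)H^2(V)$ has order at most $p$. The $h$-equivariant
exact sequence
\[
H^2(V)\cong H_2(V,\partial V)\longrightarrow H_1(\partial V)
\longrightarrow H_1(V)\cong\bz_p
\]
now shows that $h-1$ has rank at most $2$ on the vector space
$H_1(\partial V)$. But this space is a sum of $\chi$ copies of $\bz_p$,
permuted freely by $h$, so the rank is $(p-1)\chi/p$. As $\chi\ge3$, the pair
$(p,\chi)$ is $(3,3)$ or $(2,4)$.

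It remains to see that the form is even when $p=2$. For
$x\in H_2(X)=H_2(M)$, Wu's formula in the oriented manifolds $X$ and $V$
gives, mod $2$,
\[
x\cdot x\equiv\langle w_2(X),x\rangle=\langle w_2(V),q_*x\rangle
\equiv q_*x\cdot q_*x=x\cdot(x+gx)=2\,x\cdot x\equiv0 .\qedhere
\]
\end{proof}

\section{Splitting off standard summands}

As in~\cite{McCooey}, an action of $G$ is \emph{standard} if it extends to a
smooth torus action. We need two models $Z$, each of the form $\bc^2\cup E$.
\begin{itemize}
\item $Z=\bc P^2$, with either orientation, and $E$ is the line at infinity.
It has square $\pm1$.
\item $Z=F_n$, for $n\in\bz$, is obtained by gluing two copies of
$\bc\times\bc P^1$ along $(z,w)\mapsto(z^{-1},z^nw)$. Here $E$ is the union
of the fiber $z=\infty$, of square $0$, and the section $w=\infty$, of square
$n$. Being an $S^2$-bundle over $S^2$, $F_n$ is $S^2\times S^2$ or
$\bc P^2\#-\bc P^2$.
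\end{itemize}
The coordinatewise torus action on $\bc^2$ extends smoothly over $Z$. So does
$\phi(z,w)=(z^p,w^p)$, and $\phi\colon Z\to Z$ is the orbit map of the
standard action of $\mu_p\times\mu_p$. Its branch set is
$D=Z-(\bc-0)^2$.

Let $N=Z-\{|z|\le1,\ |w|\le1\}$, so that $\phi^{-1}(N)=N$. In the first model
$N$ is an open disk bundle over $E$. In the second it is the plumbing of open
disk bundles over the two spheres of $E$. In both, $N\cap D$ consists of $E$
and two fibers, which lie in the coordinate axes; in the second model there
is one over each sphere. Polar coordinates show that $N-D$ is the product of
a torus and a contractible set. Thus $\pi_1(N-D)=\bz^2$, and $\phi$ restricts
to the covering of $N-D$ belonging to the subgroup $p\bz^2$.

\begin{prop}\label{split}
If $b\ge1$ and $M^G\ne\emptyset$, then $M$ is an equivariant connected sum
$M'\#Z$, formed at fixed points, where $Z$ is one of the models with a
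standard action, and the action on $M'$ is locally linear.
\end{prop}

\begin{proof}
By Proposition~\ref{loop}, $M^*$ is a closed oriented manifold, and
$\Sigma^*$ is a loop of spheres $C_1,\dots,C_{b+2}$. Since $b+2\ge3$,
neighbors meet exactly once. Put $e_i=C_i\cdot C_i$. By transfer
$b_2(M^*)=b$, so there is a nontrivial rational relation
$\sum_{j=1}^{b+1}a_j[C_j]=0$. Set $a_0=a_{b+2}=0$, and let $i$ be the first
index at which $|a_i|$ is maximal. Intersecting the relation with $C_i$ gives
\[
|a_i|\,|e_i|\le|a_{i-1}|+|a_{i+1}|<2|a_i| .
\]
So $|e_i|\le1$. If $e_i=\pm1$, put $C=C_i$ and $Z=\pm\bc P^2$. If $e_i=0$,
put $C=C_i\cup C_{i+1}$ and $Z=F_{e_{i+1}}$.

In the plumbing around $\Sigma^*$, let $N'$ be the union of the open disk
bundles over the spheres of $C$. It meets $\Sigma^*$ in $C$ and in two
fibers, one at each end of $C$. Such a configuration is determined by its
Euler numbers, so we may identify $(N',N'\cap\Sigma^*)$ with $(N,N\cap D)$.

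Over $N-D$, the map $\pi$ is a $G$-covering. Its monodromy $\bz^2\to G$ is
onto, because $N'$ contains the image of a fixed point. The kernel must
therefore be $p\bz^2$. So $\pi$ and $\phi$ are isomorphic coverings of $N-D$,
and an isomorphism between them identifies the deck groups $G$ and
$\mu_p\times\mu_p$. This isomorphism extends to a homeomorphism over all of
$N$, since a branched covering is determined by its unbranched
part~\cite{Fox}. (For either map, the points above $y\in N\cap D$ correspond
to the components of the preimage of $O-D$, for small coordinate balls $O$
about $y$.) Hence the open set $\pi^{-1}(N')\subset M$ is equivariantly
homeomorphic to $N\subset Z$.

Let $B\subset\bc^2$ be the open ball of radius $2$. Then $Z-B\subset N$, so
$M$ contains an invariant copy of $Z-B$, bounded by a linear $3$-sphere with
an equivariant bicollar. Replacing this copy by a linear $4$-ball gives $M'$.
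\end{proof}

The homology of $M'$ in degrees $1$, $2$ and $3$ is an equivariant summand of
that of $M$, so $M'$ satisfies our standing hypotheses. It has a fixed point
at the center of the new ball, and $b_2(M')<b$. We can therefore repeat the
construction until $b_2=0$. Together with Proposition~\ref{exceptions}, this
yields the following theorem, in which $b=0$ is allowed and corresponds to
$k=0$.

\begin{thm}\label{decomposition}
Let $p$ be prime, and let $\bz_p\times\bz_p$ act effectively, locally
linearly and homologically trivially on a closed, connected four-manifold $M$
with $H_1(M)=0$. Either the action is of one of the two fixed-point-free
kinds in Proposition~\ref{exceptions}, or there is an equivariant
homeomorphism
\[
M\cong M_0\,\#\,Z_1\,\#\cdots\#\,Z_k .
\]
Here $M_0$ is an integral homology $4$-sphere with a locally linear action,
and each $Z_j$ is $\pm\bc P^2$, $S^2\times S^2$ or $\bc P^2\#-\bc P^2$ with a
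standard action.\qed
\end{thm}

\section{The intersection form and the homeomorphism type}

In the two exceptional cases the intersection form is $(\pm1)$ or $\hyp$. In
all others it is the sum of the forms of the $Z_j$. We have thus
recovered~\cite[Theorem 3.1]{McCooey}:

\begin{thm}\label{form}
Under the hypotheses of Theorem~\ref{decomposition}, the intersection form of
$M$ is an orthogonal sum of copies of $(\pm1)$ and $\hyp$.\qed
\end{thm}

For the homeomorphism type we need three cases of Freedman's
classification~\cite{Freedman}, \cite[10.1]{FQ}. A closed, simply connected
four-manifold is homeomorphic to $S^4$ if $b_2=0$, to $S^2\times S^2$ if its
form is $\hyp$, and to $\pm\bc P^2$ or $\pm\widehat{\bc P^2}$ if $b_2=1$.
These give~\cite[Theorems 4.1 and 5.2]{McCooey}:

\begin{thm}\label{main}
Let $p$ be prime, and let $\bz_p\times\bz_p$ act effectively, locally
linearly and homologically trivially on a closed, simply connected
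four-manifold $M$. Then either $M$ is homeomorphic to a connected sum of
copies of $\pm\bc P^2$ and $S^2\times S^2$ (the empty sum being $S^4$), or
$p=3$, the action is pseudofree, and $M\cong\pm\widehat{\bc P^2}$.

Moreover, outside the two fixed-point-free cases of
Proposition~\ref{exceptions}, $M$ has an equivariant decomposition as in
Theorem~\ref{decomposition} with $M_0=S^4$. The action on this summand is not
asserted to be standard.
\end{thm}

\begin{proof}
In case (1) of Proposition~\ref{exceptions}, $M$ is $\pm\bc P^2$ or
$\pm\widehat{\bc P^2}$, and in case (2) it is $S^2\times S^2$. Otherwise
Theorem~\ref{decomposition} decomposes $M$. The homology sphere $M_0$ is
simply connected by van Kampen's theorem, so it is homeomorphic to $S^4$.
\end{proof}

\section{A question}

Ye~\cite{Ye} studies the singular set for actions which need not be locally
linear. Our argument uses local linearity both to describe the orbit space
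and to obtain plumbed neighborhoods in it. Does the first assertion of
Theorem~\ref{main} hold for all effective, homologically trivial actions of
$\bz_p\times\bz_p$ by homeomorphisms?

\end{document}
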